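# Integrable cases of motion of three sources on a plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** All intensities for which the problem of three point sources and sinks on a plane is integrable by quadratures are found. Besides the two cases of Borisov and Mamaev, there are exactly two infinite series of Liouville integrable cases, and in each case the additional integral is rational. Whenever two intensities are equal, the general solution is expressed in Legendre functions. For pairwise distinct intensities outside the two known cases, the system cannot be integrated even if solutions of Riccati equations are allowed. The same holds for the reduced system of three vortex sources with almost any intensities.

Keywords: point source, sink, Liouville integrability, Legendre functions, nonintegrability.

The dynamics of point sources and vortex sources in an ideal fluid goes back to A. A. Fridman and P. Ya. Polubarinova [1], who integrated the problem of two sinks. The Hamiltonian form of the equations for sources is due to V. A. Bogomolov [2]. A. V. Borisov and I. S. Mamaev [3] reduced the problem of three sources to a planar system and described its phase portraits. They found it to be Liouville integrable when the sum of the intensities, or the sum of their pairwise products, vanishes. They also stated, without proof, that in general it is not integrable by quadratures. Integrals and binary collisions of sources were later discussed by E. A. Lacomba [4].

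I. A. Bizyaev, Borisov and Mamaev [5] extended the reduction to three vortex sources. The abstract of [5], on which we rely here, calls that system integrable. Section 5 shows that for generic intensities this cannot be integrability of the reduced system by quadratures, as defined below. To our knowledge, neither further explicit integrable cases of three sources nor a proof of nonintegrability have been published. Here we obtain the complete list of integrable cases.

## 1. Equations of motion of three sources

With the factor $2\pi$ absorbed in the time, sources of nonzero real intensities $K_k$ move according to

$$\dot{\bar z}_k=\sum_{l\ne k}\frac{K_l}{z_k-z_l},\qquad k=1,2,3. \tag{1}$$

Multiplying all intensities by a nonzero real number only rescales the time. Put

$$S=K_1+K_2+K_3,\qquad L=K_1K_2+K_2K_3+K_3K_1.$$

The known integrable cases are $S=0$ and $L=0$. **In Sections 1–4 we assume $SL\neq0$.**

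Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. The sides $a_k=z_i-z_j$ and their conjugates $b_k=\bar a_k$ satisfy

$$\dot a_k=\frac S{b_k}-K_k\sum_l\frac1{b_l},\qquad \dot b_k=\frac S{a_k}-K_k\sum_l\frac1{a_l}. \tag{2}$$

We recall the following facts from [3]. System (1) is Hamiltonian with $H=\sum K_iK_j\theta_k$, where $\theta_k=\arg a_k$, and it has the integrals $Q+iP=\sum K_kz_k$. The squared distances $M_k=a_kb_k$ obey the closed system

$$\dot M_k=2S+K_k\left(\frac{M_k-M_j}{M_i}+\frac{M_k-M_i}{M_j}\right). \tag{3}$$

Its vector field $X$ preserves the measure $\Delta^{-1}dM_1dM_2dM_3$, where $\Delta$ is the area of the triangle. Moreover,

$$\sum K_iK_jM_k=2SLt+\text{const}. \tag{4}$$

The field $E=\sum M_k\,\partial/\partial M_k$ satisfies $[E,X]=-X$. Hence the ratios of the $M_k$ obey a planar system, which we call the *shape system*.

## 2. Additional integrals and integrability

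A function is *Liouvillian* if it is obtained from rational functions by finitely many algebraic operations, integrations of closed 1-forms and exponentiations. This is the usual meaning of "expressible by quadratures". A function is of *Riccati type* if one may also use solutions of completely integrable equations $dG=\gamma_0+\gamma_1G+\gamma_2G^2$, whose coefficients have already been constructed. Algebraic changes of variables preserve both classes.

Our main results are the following two statements.

**Proposition 1.** *The shape system has a first integral of Riccati type if and only if two of the intensities are equal.*

**Proposition 2.** *The following conditions are equivalent:*

1. *system (1) has a Liouvillian first integral independent of $H,Q,P$;*
2. *the shape system has a Liouvillian first integral;*
3. *system (3) has a nonconstant rational first integral;*
4. *up to order and a common factor, the intensities are $(1,1,\kappa)$, where*

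$$\kappa=\frac1j-\frac12\quad(j\in\mathbb Z,\ j\neq0)\qquad\text{or}\qquad \kappa=\frac3{2j}-\frac12\quad(j\text{ odd}). \tag{5}$$

The integral in condition 3 commutes with $H$ and $Q$, so these cases are Liouville integrable. For intensities of one sign, only the ratios $1:1:1$ and $2:2:1$ occur.

We use three known theorems. The first two concern an equation $dy/dx=V(x,y)$ with rational $V$.

*Singer's theorem* [6]. If the equation has a Liouvillian first integral, then it has an integrating factor $J$ with rational $dJ/J$. In particular, $U=J_y/J$ is a rational solution of

$$U_x+(VU)_y+V_{yy}=0. \tag{6}$$

*Casale's theorem* [7]. The equation has a first integral of Riccati type if and only if there are rational 1-forms with

$$d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=\omega_0\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_2,$$

where $\omega_0$ defines the equation. The usual gauge freedom lets us take $\omega_0=dy-Vdx$ and $\omega_1=-V_ydx$. Then $\omega_2=-V_{yy}dx+\Sigma\omega_0$, and the condition is that

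$$\Sigma_x+V\Sigma_y+2V_y\Sigma+V_{yyy}=0 \tag{7}$$

have a rational solution. Under a change of the variable $y$, depending on $x$, solutions of (7) transform like the Schwarzian derivative in $y$ of a first integral.

*The theorem of Aziz, Christopher, Pantazi and Walcher* [8]. If a rational vector field in any dimension has a Liouvillian first integral, then it has one with $d\Phi=e^{-\int\vartheta}\omega$. Here the 1-forms $\omega,\vartheta$ have algebraic coefficients and $d\vartheta=0$.

**Proposition 3.** *Condition 1 of Proposition 2 implies condition 2.*

PROOF. Put $\Theta=i_X(\Delta^{-1}dM_1\wedge dM_2\wedge dM_3)$ and $\Lambda=i_E\Theta\neq0$. The form $\Theta$ is closed and homogeneous of degree 1, so $d\Lambda=\Theta$.

Suppose that $X$ has a Liouvillian integral $F\neq0$ with $EF=F$. Contracting $dF\wedge\Theta=0$ with $E$ gives $d(\Lambda/F)=0$. A primitive of $\Lambda/F$ is annihilated by $X$ and $E$, so condition 2 holds.

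Condition 2 also holds if $X$ has a nonconstant Liouvillian integral $\Phi$ with $E\Phi=C=\text{const}$. Indeed, for $C=0$ the function $\Phi$ depends only on the shape, and for $C\ne0$ we take $F=e^{\Phi/C}$.

Now assume condition 1. Since $SL\ne0$, the functions $M_1,M_2,M_3,H,Q,P$ are local coordinates, related to the Cartesian ones by elementary functions. Fixing generic values of $H,Q,P$, we get a Liouvillian integral $\Phi$ of $X$. By [8] we may take it in the form above.

The function $E\Phi$ is again an integral. If it is not constant, then $\beta=d\ln E\Phi$ is a nonzero closed algebraic form with $\beta(X)=0$. Expand $\beta$ in a Puiseux series in $M_3$ at fixed shape. Its leading term $\beta_0$ has the same properties and is homogeneous of some degree $\lambda$, so $d(\beta_0(E))=\lambda\beta_0$. For $\lambda\ne0$ take $F=\beta_0(E)^{1/\lambda}$. For $\lambda=0$ replace $\Phi$ by $\int\beta_0$. ∎

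## 3. Three sources with two equal intensities

### 3.1. Reduction to the Legendre equation

Let $\rho_k=|a_k|$, and let $\varphi_k$ be the angle of the triangle at the $k$-th source. By the reflection symmetry we may number the vertices counterclockwise. Then (2) gives

$$\frac{\dot a_k}{a_k}=\frac{K_i+K_j}{\rho_k^2}+K_k\frac{e^{\sqrt{-1}\,(\varphi_i-\varphi_j)}}{\rho_i\rho_j}. \tag{8}$$

Take the intensities $(1,1,\kappa)$, so that $L=1+2\kappa\ne0$. Let $R$ be the circumradius, and put

$$\chi=\varphi_1-\varphi_2,\qquad c=\cos\chi,\qquad \eta=\cos\varphi_3,\qquad h=R\eta.$$

Thus $h$ is the signed distance from the circumcenter to the side joining the equal sources. In this section a prime denotes $\rho_1\rho_2\,d/dt$.

**Proposition 4.** *The equations of relative motion are linear in $R$ and $h$:*

$$\chi'=-(1+2\kappa)\sin\chi,\qquad R'=(1+\kappa)cR+2h,\qquad h'=R+\kappa ch. \tag{9}$$

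PROOF. Up to constants, $\chi=\theta_1+\theta_2-2\theta_3$, and hence $H=(1+2\kappa)\theta_3+\kappa\chi$. By (8), $\theta_3'=\kappa\sin\chi$. Conservation of $H$ gives the first equation.

Next, $\varphi_3'=\theta_1'-\theta_2'$. From (8), the law of sines and the identity $2\sin\varphi_1\sin\varphi_2=c+\eta$, we obtain

$$\eta'=-\sin\varphi_1\sin(\varphi_2-\varphi_3)-\sin\varphi_2\sin(\varphi_1-\varphi_3)=1-c\eta-2\eta^2,$$

$$\frac{\rho_3'}{\rho_3}=\frac{c+\eta}{1-\eta^2}+\kappa c.$$

Since $R=\rho_3/(2\sqrt{1-\eta^2})$, it follows that $R'/R=(1+\kappa)c+2\eta$. The equation for $h=R\eta$ follows. ∎

In particular, the shape system is the Riccati equation

$$\frac{d\eta}{dc}=\frac{1-c\eta-2\eta^2}{(1+2\kappa)(1-c^2)}. \tag{10}$$

The cross ratio of $\eta$ with three particular solutions is a first integral of Riccati type. This proves the "if" part of Proposition 1.

Now put $\psi=h\sqrt{\sin\chi}$. From (9),

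$$\psi'=\left(R-\tfrac12ch\right)\sqrt{\sin\chi},\qquad \psi''=\left(\tfrac94-\left(\kappa+\tfrac34\right)\sin^2\chi\right)\psi .$$

With $c$ as the independent variable, this is the Legendre equation of degree $\nu$ and order $3\nu$:

$$\frac d{dc}\left((1-c^2)\frac{d\psi}{dc}\right)+\left(\nu(\nu+1)-\frac{9\nu^2}{1-c^2}\right)\psi=0,\qquad \nu=\frac1{2(1+2\kappa)}. \tag{11}$$

A solution of (11) gives $R$ and $h$, and hence the triangle, as functions of $\chi$. The orientation is found from $H$, the position from $Q,P$, and the time from (4). *Thus the general solution is expressed in Legendre functions with no further quadratures.*

### 3.2. Liouville integrable cases

**Proposition 5.** *If (10) has a Liouvillian first integral, then $\kappa$ belongs to the list (5). For every $\kappa$ in this list, system (3) has a nonconstant rational first integral.*

PROOF. We begin with a standard argument. Let $U(c,\eta)$ be a rational solution of (6) for equation (10). It cannot be polynomial in $\eta$. Indeed, $U\neq0$ because $V_{\eta\eta}\ne0$, and the highest term of $(VU)_\eta$ could not cancel. So $U$ has a pole along some curve $\eta=\eta_0(c)$. The most singular term of (6) shows that $\eta_0$ is an algebraic solution of (10). By (9), equation (11) then has a nonzero Liouvillian solution.

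In the variable $c^2$, equation (11) is hypergeometric with exponent differences $\frac12$, $3\nu$, $\nu+\frac12$. By Kimura's theorem [9], a Liouvillian solution exists only in the following situations, the last two being the rows of Schwarz's table that contain $\frac12$:

- one of the numbers $\frac12\pm3\nu\pm(\nu+\frac12)$ is an odd integer;
- one of $3\nu$, $\nu+\frac12$ is half an odd integer;
- these two numbers are rational, with denominators $(3,3)$, $(3,4)$, $(3,5)$ or $(5,5)$ in some order.

The third situation is impossible: if $\nu+\frac12$ has denominator $3$, $4$ or $5$, then $3\nu$ has denominator $2$, $4$ or $10$, respectively. The first two give $4\nu\in\mathbb Z$ or $6\nu$ odd, which is (5).

Conversely, in these cases (11) has a nonzero algebraic solution $\psi_0$.

If $4\nu\in\mathbb Z$, substitute $\psi=(1-c^2)^{\mu/2}f$ with $\mu=-3|\nu|$. The resulting operator is triangular on polynomials, with diagonal entries $(\nu-\mu-l)(\nu+\mu+1+l)$, $l\geq0$. One of them vanishes, at $l=4\nu$ or at $l=-4\nu-1$. So there is a polynomial solution $f\neq0$.

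If $6\nu$ is odd, start from $e^{i(\nu+1/2)\chi}/\sqrt{\sin\chi}$, which solves the Legendre equation of degree $\nu$ and order $\frac12$. Apply the raising operators $d/d\chi-\mu\cot\chi$ for $\mu=\frac12,\frac32,\dots$ until the order is $3|\nu|$. Each step multiplies the leading coefficient at $\chi=0$ by $-2\mu$, so the result is nonzero.

The Wronskian $\psi_0\psi'-\psi_0'\psi$ is a first integral. It is a nonzero linear form in $R,h$ with coefficients algebraic in $c$, and hence a nonconstant algebraic function of the $M_k$. The coefficients of its minimal polynomial are rational first integrals, and one of them is nonconstant. Its real or imaginary part is the required integral. ∎

The simplest of the new integrals are listed below. Each is verified by one differentiation using (9).

| Intensities | Additional integral |
|---|---|
| $(1,1,1)$ | $(R-2he^{i\chi})^3e^{-2i\chi}$ |
| $(2,2,1)$ | $(R\cos\chi-2h)^4/\sin\chi$ |
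| $(2,2,-3)$ | $(R+h\cos\chi)^4/\sin\chi$ |
| $(1,1,-1)$ | $(R\cos\chi+h)^2/\sin^2\chi=M_1M_2M_3/(M_1-M_2)^2$ |

**Remark 1.** *The integral for identical sources is complex and gives two real ones. The conserved quantity $|R-2he^{i\chi}|$ is the distance between the circumcenter and the orthocenter.*

## 4. Three sources with distinct intensities

We now show that (7) has no rational solution when the intensities are pairwise distinct. The idea of seeking obstructions in the higher-order terms of an expansion along an invariant curve comes from the method of higher variational equations [10, 11]. Our curve is the complex line $a_1=0$.

### 4.1. Expansion along the invariant line

Any source may be taken as the first. Normalize $K_1=1$ and put

$$m_k=1/K_k,\quad p=m_2,\quad q=m_3,\quad n=p+q,\quad N=n+1,\quad s=n+pq.$$

The assumption $SL\ne0$ means that $Ns\neq0$.

Regard $a$ and $b$ as independent complex vectors with zero sums. By (2), every vector $\xi$ with zero sum satisfies $\sum m_k\dot a_k\xi_k=S\sum m_k\xi_k/b_k$. The same holds with $a$ and $b$ interchanged. Taking $\xi=b,\dot b$ in the first identity and $\xi=a,\dot a$ in the second, we see that both terms of

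$$\omega=d\sum m_k\ln\frac{a_k}{b_k}-\frac NI\sum m_k(b_k\,da_k-a_k\,db_k),\qquad I=\sum m_ka_kb_k, \tag{12}$$

vanish along the flow. The form $\omega$ does not change when $a$ or $b$ is multiplied by a function. Hence $\omega=0$ is the equation of the shape system.

Introduce coordinates $x,w$ on the space of shapes by

$$b=(B,\,-qx,\,p(1-x)),\qquad a=(w,\,-1-(1-u)w,\,1-uw),$$

where $B=nx-p$ and $u=(sx-p)/(pq)$. Then $I=pq$ and $\sum m_ka_k\,db_k=sw\,dx$. Therefore $\omega=d\ln(\zeta/\tau)+\gamma w\,dx$, where

$$\zeta=w\,(1+(1-u)w)^p(1-uw)^q,\qquad \tau=Bx^p(1-x)^q,\qquad \gamma=\frac{2Ns}{pq}\ne0. \tag{13}$$

Inverting the series for $\zeta$ gives $w=\sum_{j\ge1}w_j\zeta^j$. Here $w_j$ is a polynomial in $x$ of degree at most $j-1$, and

$$w_1=1,\qquad w_2=\frac{sB}{pq},\qquad 2nw_3=(3n+1)w_2^2+pq. \tag{14}$$

In the variable $y=\zeta/\tau$ the shape system becomes

$$\frac{dy}{dx}=\sum_{j\ge1}\alpha_jy^{j+1},\qquad \alpha_j=-\gamma w_j\tau^j. \tag{15}$$

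Let $\mathcal K_j=\mathbb C(x)\tau^j$. We call an element of $\mathcal K_j$ *exact* if it has a primitive in $\mathcal K_j$.

Suppose that the shape system has a first integral of Riccati type. Then (7) has a rational solution in the coordinates $x,w$. Since $w$ is a series in $\tau y$ over $\mathbb C(x)$, the Schwarzian transformation rule turns this solution into a Laurent series $\sum\sigma_jy^{j-2}$ with $\sigma_j\in\mathcal K_j$. Equation (7) now reads

$$\sigma_j'+\sum_{i\ge1}(j+i)\alpha_i\sigma_{j-i}+(j^3-j)\alpha_j=0. \tag{16}$$

Here $\alpha_j=0$ for $j\le0$, and a prime denotes $d/dx$. We keep this supposition throughout Section 4.

We need an elementary test for exactness. Let $T\ne0$ be a polynomial, and let neither $\lambda$ nor $\mu$ be a nonnegative integer. If $Tx^\lambda(1-x)^\mu$ has the primitive $fx^{\lambda+1}(1-x)^{\mu+1}$ with rational $f$, then

$$T=x(1-x)f'+\big(\lambda+1-(\lambda+\mu+2)x\big)f. \tag{17}$$

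A pole of $f$ could cancel in (17) only if it were at $0$ with order $\lambda+1$, or at $1$ with order $\mu+1$. So *$f$ is a polynomial*. Comparing leading terms, we find that either $\deg f=\deg T-1$, or $\deg f=-(\lambda+\mu+2)\ge\deg T$.

### 4.2. Necessary conditions

**Proposition 6.** *Suppose that $p\ne q$, that $p,q$ are not both integers, that neither is a positive integer, and that $n$ is not an integer less than $-2$. Then $B\tau^2$ is exact. If, in addition, $\tau^2$ is not rational, then $\sigma_j=0$ for $j\le1$.*

PROOF. The function $\tau$ is not rational. It is also not exact. For $n=0$, the degree condition in (17) cannot be met. For $n\neq0$, it forces $f$ to be constant. Then $nx-p$ is proportional to $(n+2)x-(p+1)$, which gives $p=q$.

If $\sigma_j=0$ for all $j\le1$, then (16) gives $\sigma_2'=-6\alpha_2$, so $B\tau^2$ is exact.

Otherwise let $\sigma_l$, $l\le1$, be the first nonzero coefficient. By (16) it is constant. Hence $\tau^l$ is rational, and so $l\ne1$. The next equation is

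$$\sigma_{l+1}'=-(l+2)\sigma_l\alpha_1,\qquad \sigma_{l+1}\in\mathcal K_{l+1}=\mathcal K_1 .$$

Since $\tau$ is not exact, $l=-2$, and $\tau^2$ is rational. The coefficient $\sigma_{-1}$ is a constant in $\mathcal K_1$, so it vanishes. Finally, $\sigma_0'=-2\sigma_{-2}\alpha_2$ with $\sigma_0\in\mathcal K_0=\mathcal K_2$. Thus $B\tau^2$ is again exact. ∎

**Proposition 7.** *If $p\ne q$, then at least one of the following holds:*

- (a) *$p$ and $q$ are both integers, or one of $2p$, $2q$ is a positive integer;*
- (b) *$2n$ is an integer not exceeding $-5$;*
- (c) *$3(p^2+q^2)+5pq(p+q)=0$.*

PROOF. Suppose that (a) and (b) fail. By Proposition 6, equation (17) is solvable for $T=B^3$, $\lambda=2p$, $\mu=2q$. The degree condition excludes $n=0$ and gives $f=f_0+f_1B+f_2B^2$. With $\delta=q-p$, equation (17) becomes

$$nB^3=(pq+\delta B-B^2)\frac{df}{dB}+(\delta-(2n+2)B)f .$$

The coefficients of $1,B,B^2$ give

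$$\delta f_0+pqf_1=0,\qquad -(2n+2)f_0+2\delta f_1+2pqf_2=0,\qquad -(2n+3)f_1+3\delta f_2=0.$$

Since $f\neq0$, the determinant $2\delta\,(3(p^2+q^2)+5pqn)$ vanishes. ∎

**Proposition 8.** *If the intensities are pairwise distinct, then up to order and a common factor they are $(1,2,\kappa)$, where $|\kappa|\ge1$, $\kappa\neq1,2$, and $2\kappa$ or $3\kappa$ is an integer.*

PROOF. Take as the first source one of least absolute intensity. Then $p,q\in[-1,1)$ and $p\neq q$. Condition (b) fails, and (a) means that $K_2$ or $K_3$ equals 2.

Condition (c) reads $(3K_2^2+5K_2)+(3K_3^2+5K_3)=0$. For $|K|\ge1$ we have $3K^2+5K\ge-2$, and this expression exceeds $2$ outside $[-2,-1]$. So we may assume $-2\le K_3<K_2\le-1$.

In that case apply Proposition 7 with the second source taken as the first. Now $p=K_2\in(-2,-1]$ and $q=K_2/K_3\in[\frac12,1)$. Condition (b) fails, and (c) fails because $pq(p+q)>0$. Hence $q=\frac12$, and the intensities are $(1,-1,-2)$. Up to order and sign, this is $(1,2,-1)$.

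Thus the intensities are $(1,2,\kappa)$ in all cases. Apply Proposition 7 with the third source taken as the first, so that $p=\kappa$ and $q=\kappa/2$. Conditions (a), (b), (c) give $2\kappa\in\mathbb Z$, $3\kappa\in\mathbb Z$ and $\kappa=-1$, respectively. ∎

### 4.3. The intensities $(1,2,\kappa)$

Take the source of intensity 1 as the first again. Then $p=\frac12$ and $q=r/2$, where $r=2/\kappa$ is rational, $-2\le r<2$, and $r\ne0,1,-\frac53$. Proposition 6 applies, so $B\tau^2=B^3x(1-x)^r$ is exact.

For $r=-1$ we have $B=-\frac12$, and for $r=-2$ we have $B=-\frac12(x+1)$. In both cases $B\tau^2$ has a nonzero residue at $x=1$, so these values are excluded.

For the remaining $r$, the function $\tau^2$ is not rational and $n\neq0$. Hence $\sigma_2'=-6\alpha_2$ and $\sigma_3'=-4\alpha_1\sigma_2-24\alpha_3$. By (14), it follows that

$$\big((3n+1)s^2B^2+p^3q^3\big)\tau^3+4Nns^2\,\tau\!\int\! B\tau^2dx \tag{18}$$

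is exact. The integral here is the unique primitive in $\mathcal K_2$.

Put $v=2B$. Up to a constant factor, $\tau=v(1+v)^{1/2}(r-v)^{r/2}$. With this normalization, $\int v\tau^2dv=-(r-v)^{r+1}g(v)$, where

$$g=\frac{v^4}{r+5}+\frac{5(r+1)}{(r+4)(r+5)}\left[v^3+\frac{3r}{r+3}\left(v^2+\frac{2r}{r+2}\Big(v+\frac r{r+1}\Big)\right)\right].$$

Expression (18) is then a constant multiple of $T\Omega$, with $\Omega=(1+v)^{1/2}(r-v)^{3r/2}$ and

$$T=(3r+2)^2\left[\tfrac{3r+5}2v^5(1+v)-2(r+3)v(r-v)g\right]+r^3v^3(1+v).$$

Let $d_j=3r+5+2j$. These numbers are nonzero for $j\geq0$. Define a linear functional on polynomials by $\langle v^j\rangle=\mu_j$, where

$$\mu_0=1,\qquad d_j\mu_{j+1}=2\big(j(r-1)-1\big)\mu_j+2jr\mu_{j-1}.$$

This recurrence says that the functional annihilates $\Omega^{-1}\frac d{dv}\big[v^j(1+v)(r-v)\Omega\big]$ for all $j\ge0$.

Assume that $r\ne\frac23,\frac43$. Then $3r/2$ is not a nonnegative integer, and by (17) exactness implies $\langle T\rangle=0$. The recurrence gives

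$$\langle v^3(1+v)\rangle=\frac{36(r^2-1)(9r^2+5r+4)}{d_0d_1d_2d_3},$$

$$\langle v^5(1+v)\rangle=\frac{72(r^2-1)(573r^4+378r^3+433r^2+308r+160)}{d_0\cdots d_5},$$

$$\langle v(r-v)g\rangle=\frac{72(r^2-1)(3r+2)\,W_0(r)}{(r+2)(r+3)(r+4)(r+5)\,d_0\cdots d_5},$$

where

$$W_0=201r^7+2315r^6+8956r^5+11560r^4-3841r^3-14475r^2-6396r-4320 .$$

Combining the three terms and cancelling $d_4=3r+13$, we find

$$\langle T\rangle=\frac{16(r^2-1)\,W(r)}{(3r+5)(3r+7)(3r+11)(r+2)(r+3)(r+4)(r+5)^2},$$

$$\begin{aligned}W={}&-513r^9-3189r^8-1836r^7+33638r^6+112263r^5\\&+166983r^4+147142r^3+84776r^2+30656r+5120 .\end{aligned}$$

The values of $W$ modulo 17 at $r=0,1,\dots,16$ are

$$3,\,15,\,11,\,12,\,4,\,6,\,15,\,15,\,12,\,8,\,5,\,8,\,16,\,16,\,10,\,7,\,7 .$$

The leading coefficient of $W$ is also prime to 17, so $W$ has no rational roots. Hence $\langle T\rangle\neq0$, a contradiction.

### 4.4. The intensities $(1,2,3)$ and $(2,4,3)$

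It remains to treat $p=\frac12$ with $q=\frac13$ or $q=\frac23$. Here the equations for $\sigma_2,\sigma_3,\sigma_4$ are solvable. We show that the equation for $\sigma_5$ is not, by reduction modulo the prime $\ell=6(N+1)$. This prime is 17 in the first case and 19 in the second.

Let $\mathcal O$ be the ring of rational numbers with denominators prime to $\ell$, and let $\mathcal A=\mathcal O[x^{1/2},(1-x)^{1/3}]$. The numbers $p,q,n,s,\gamma$ are units of $\mathcal O$. By (13), $\alpha_j\in\mathcal A$. The degree of $\alpha_j$, meaning its exponent of growth at infinity, is at most $j\ell/6-1$. For $j=1,2$ this degree is attained, with a unit leading coefficient.

By Proposition 6 and (16),

$$\begin{aligned}
\sigma_2'&=-6\alpha_2, &\sigma_4'&=-5\alpha_1\sigma_3-6\alpha_2\sigma_2-60\alpha_4,\\
\sigma_3'&=-4\alpha_1\sigma_2-24\alpha_3,\quad &\sigma_5'&=-6\alpha_1\sigma_4-7\alpha_2\sigma_3-8\alpha_3\sigma_2-120\alpha_5 .
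\end{aligned}$$

None of $\tau^2,\dots,\tau^5$ is rational, so no constants of integration arise.

The right-hand sides for $\sigma_2$ and $\sigma_4$ are finite sums of powers of $1-x$. That for $\sigma_3$ is a finite sum of powers of $x$. Termwise integration divides by the numbers $j\ell/6-i$ with $0\le i<\ell$. These are units, except at $i=0$, where $\ell$ occurs exactly once.

We therefore obtain, in succession, the following congruences in $\mathcal A$ modulo $\ell$, with units $\varepsilon_j$:

$$\ell\sigma_2\equiv\varepsilon_2(1-x)^{\ell/3},\qquad \ell^2\sigma_3\equiv\varepsilon_3x^{\ell/2},\qquad \ell^3\sigma_4\equiv\varepsilon_4(1-x)^{2\ell/3}.$$

After the first step only the term containing $\alpha_1$ survives modulo $\ell$, and its leading coefficient is a unit. Consequently,

$$\ell^3\sigma_5'=T\,x^{1/2}(1-x)^{1-q},\qquad T\in\mathcal O[x],\qquad T\equiv\varepsilon_5B(1-x)^e,\qquad \deg T\le e+1,$$

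where $e=11$ for $\ell=17$ and $e=13$ for $\ell=19$.

By (17), the mean value $\langle T\rangle$ over $[0,1]$ with the weight $x^{1/2}(1-x)^{1-q}$ must vanish. The moments of this weight are

$$\mu_d=\langle(1-x)^d\rangle=\prod_{i=0}^{d-1}\frac{2-q+i}{\frac72-q+i}.$$

For $0\le i\le e$, exactly one numerator is divisible by $\ell$. It equals $\ell/3$ and occurs at $i=4$ for $\ell=17$, and at $i=5$ for $\ell=19$. Exactly one denominator is divisible by $\ell$. It equals $5\ell/6$ and occurs at $i=e$.

Hence $\mu_0,\dots,\mu_{e+1}\in\mathcal O$, the moment $\mu_e$ is divisible by $\ell$, and $\mu_{e+1}$ is a unit. Since $B=q-n(1-x)$,

$$\langle T\rangle\equiv\varepsilon_5(q\mu_e-n\mu_{e+1})\not\equiv0\pmod \ell .$$

This contradiction completes the proof of Proposition 1. ∎

Proposition 2 now follows. Indeed, $1\Rightarrow2$ is Proposition 3, and $2\Rightarrow4$ follows from Propositions 1 and 5. The implication $4\Rightarrow3$ is Proposition 5. Finally, $3\Rightarrow1$ holds because a nonconstant function of the $M_k$ is independent of $H,Q,P$. ∎

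**Remark 2.** *Nonintegrability here is the absence of integrals in closed form. It does not imply chaos, and it is consistent with the regular phase portraits of [3].*

## 5. Three vortex sources

Replace the $K_k$ in (1) by complex intensities $A_k$. The second equation in (2) then contains the $A_k$, and the first contains the $\bar A_k$. In the variables $x=b_1/b_3$, $y=a_1/a_3$ we again obtain a shape system $dy/dx=V$. The numerator and denominator of $V$ are polynomials whose coefficients are linear in $A_k,\bar A_k$.

**Proposition 9.** *For all $(A_1,A_2,A_3)\in\mathbb C^3$ outside a countable union of proper real algebraic subsets, the shape system has no first integral of Riccati type. In particular, it is not integrable by quadratures.*

PROOF. Write (7) as $\mathcal L\Sigma+V_{yyy}=0$. Let $Z_d$ be the set of intensities with the following property: for some nonzero polynomials $f,g$ of degree at most $d$, the functions $\mathcal L(f/g)$ and $V_{yyy}$ are linearly dependent over $\mathbb C$.

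After clearing denominators, this is a polynomial condition, homogeneous in $f$ and in $g$ separately. By elimination theory, $Z_d$ is an algebraic set. By Casale's theorem, every triple with an integral of Riccati type lies in some $Z_d$.

The triple $(1,2,3)$ lies in no $Z_d$. Otherwise either (7) would have a rational solution, or $\mathcal L(f/g)=0$, in which case $\sqrt{f/g}$ would be an integrating factor. Both possibilities contradict Proposition 1. Hence every $Z_d$ is proper. ∎

Proposition 9 does not identify the exceptional complex intensities. Their classification, and the analogous question for four or more sources, are not settled here.
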